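# Surface tension of tilted domain walls in Bose-Einstein condensates with double-well dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy of a domain wall of arbitrary orientation in a shaken-lattice condensate with double-well dispersion. Starting from the full Gross-Pitaevskii energy, we prove upper and lower bounds that agree in both coupling limits, uniformly in the orientation. They also fix the tension up to an absolute factor at every intermediate coupling. At weak coupling the tension is elliptic in the wall normal. Its coefficient lies between 1.539 and 1.557, which corrects the published estimate 1.4. At strong coupling the tension has a cusp, and the cost of tilting is set by one universal number, the least energy per winding of a vortex at the critical point. As a result, the tension at any fixed nonzero tilt vanishes at the transition with exponent 1/2, whereas that of a perpendicular wall vanishes with exponent 3/2.

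## I. Introduction

Interfaces between ordered domains govern much of the behavior of magnets, crystals and superfluids. Their basic property is the surface tension. In an anisotropic medium, its dependence on orientation decides which interfaces form and what shapes the domains take.

Atomic condensates in a shaken optical lattice offer a tunable example [1, 2]. Above a critical shaking strength $\Omega_c$, the dispersion has two minima at $\pm k^*$, and the gas separates into domains of opposite momentum. Liu, Clark and Chin [3] studied walls perpendicular to the lattice, numerically and by formal expansion. They found density wave walls at weak coupling and phase walls at strong coupling, and gave the tension of each. They left open the tilted walls seen in Ref. [1].

The closest earlier work on tilt concerns helical magnets. Li, Nattermann and Pokrovsky [4] showed that almost every wall between helices of opposite handedness contains vortices. Nattermann [5] described such a wall as a staircase of terraces and vortex steps, with tensions respectively cubic and linear in the helical wavenumber. These studies use spins of fixed length and trial functions. Rigorous results for such spins include the energy of a one-dimensional wall [6] and scaling laws for microstructures with vortices [7]. We take the staircase picture from Refs. [4, 5]. To our knowledge, no sharp lower bound was known for a tilted wall, and the tilt problem had not been solved for a compressible condensate.

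Here we obtain the tension in both coupling limits, with no ansatz for the wall. Section II defines the model. Section III constructs tilted wavefunctions, and Sec. IV gives their tension and states that no other wall does better to leading order. Section V concludes. The proofs are in the appendices.

## II. Theoretical model

We adopt the model of Ref. [3], with the lattice along $x$ and dispersion $\varepsilon(1-k_x^2/k^{*2})^2+\hbar^2k_\perp^2/2m$. Near the transition $k^*\propto(\Omega-\Omega_c)^{1/2}$ and $\varepsilon=\beta k^{*4}$, where $\beta$ stays finite. Let $\mu$ be the chemical potential and $g_3$ the interaction constant.

We measure $x$ in units of $1/k^*$ and transverse lengths in units of $\ell_\perp=\hbar/\sqrt{2m\varepsilon}$, and write $\Psi=\sqrt{\mu/g_3}\,v$. The free energy density above the ground states $e^{\pm ix}$ is $\mu\varepsilon/g_3$ times the integrand of

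$$E_\lambda[v]=\int\big(|v_{xx}+v|^2+|v_y|^2+\lambda V\big)\,dx\,dy,\qquad V=\tfrac12(1-|v|^2)^2. \tag{1}$$

The only parameter is the coupling $\lambda=\mu/\varepsilon$.

A *wall with unit normal* $n$ is a smooth function $v$ that equals $e^{i(\pm x+\alpha_\pm)}$ when $\pm n\cdot r$ is large and is periodic under some vector $P\perp n$. Its tension is the energy per period divided by $|P|$, and we define

$$\sigma_\lambda(n)=\inf_{v,P}\ E_\lambda[v]/|P|. \tag{2}$$

The phases $\alpha_\pm$, the thickness and the period are unrestricted. Zigzag walls and vortex clusters of any size therefore take part in the minimization. By symmetry, $\sigma_\lambda$ depends only on $|n_x|$ and $|n_y|$.

A periodic dependence on $z$ cannot lower the tension, because each slice at fixed $z$ is itself a wall. For the same reason, the tension $\sigma_\lambda^\perp$ of a wall with $n=(1,0)$ is the infimum over functions of $x$ alone. A physical wall whose normal makes an angle $\theta$ with the lattice has tension

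$$\Sigma(\theta)=\frac{\mu\varepsilon}{g_3}\,\sigma_\lambda\Big(\frac{\cos\theta}{k^*},\ \ell_\perp\sin\theta\Big), \tag{3}$$

where $\sigma_\lambda$ is extended homogeneously with degree one.

Over one period, the phase advances by $P_x\in2\pi\mathbb Z$ on one side of the wall and by $-P_x$ on the other. Each period thus holds a net winding $D$ with

$$|D|=|P_x|/\pi=|P|\,|n_y|/\pi. \tag{4}$$

## III. Wavefunctions of tilted walls

In the weak coupling regime $\lambda\ll1$, we let the two momentum components overlap across the tilted plane:

$$v=A(\xi)e^{ix}+e^{i\alpha}B(\xi)e^{-ix},\qquad \xi=\frac{\sqrt\lambda\,n\cdot r}{\nu},\qquad \nu=\sqrt{n_x^2+n_y^2/4}. \tag{5}$$

The real envelopes $(A,B)$ run from $(0,1)$ to $(1,0)$. The vortices required by Eq. (4) appear where $A=B$ and the two waves cancel. The best envelopes define the constant

$$c_w=\inf\int\big[4(A'^2+B'^2)+W\big]d\xi=4\inf\int\sqrt W\,dl, \tag{6}$$

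where $W=\frac12(A^2+B^2-1)^2+A^2B^2$ and $dl$ is arc length in the $(A,B)$ plane. This is the two-component interface problem identified in Ref. [3]; see also Ref. [8].

In the strong coupling regime $\lambda\gg1$, the density is depleted only in small vortex cores. Measuring $x$ in units of $\lambda^{-1/4}$ and $y$ in units of $\lambda^{-1/2}$ gives

$$E_\lambda=\lambda^{1/4}F_k,\qquad F_k[v]=\int\big(|v_{xx}+k^2v|^2+|v_y|^2+V\big)dx\,dy,\qquad k=\lambda^{-1/4}. \tag{7}$$

The functional $F_0$ describes the critical point and has no parameters. It has no quadratic phase stiffness along $x$, so its vortices have finite energy, as is familiar for smectic dislocations and at Lifshitz points [9]. We define

$$\kappa=\inf_w\ F_0[w]/|d|, \tag{8}$$

over all smooth $w$ on the plane with finite energy and winding $d\neq0$ at infinity. All windings are admitted because vortices may bind.

Fix a smooth step $s(\xi)$, equal to 0 for $\xi\le-1$ and to 1 for $\xi\ge1$. Call $w$ *standard* if, outside a compact set, it is a translate of

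$$w_d=\exp\big[2\pi i d\,s\big(x/\sqrt{|d|y}\big)\big]\ \ (y>0),\qquad w_d=1\ \ (y\le0). \tag{9}$$

Appendix B shows that $0<\kappa<\infty$ and that standard vortices suffice in Eq. (8).

A tilted wall is now built as a staircase,

$$v=e^{-ix}\prod_{l\in\mathbb Z}T(x-l\pi d,\ y-lh). \tag{10}$$

Each factor $T$, specified in Appendix C, contains one nearly optimal standard vortex. The height $h$ sets the tilt. When $h$ is large, the terraces between steps carry the phase wall $\phi_x=\pm\tanh x$ of Ref. [3].

## IV. Surface tension

The wavefunctions (5) and (10) are asymptotically optimal among all walls.

**Weak coupling.** As $\lambda\to0$, uniformly in $n$,

$$\sigma_\lambda(n)=c_w\sqrt\lambda\,\sqrt{n_x^2+n_y^2/4}\ [1+o(1)], \tag{11}$$

and

$$1.539<\frac{8}{3\sqrt3}\le c_w\le\frac{91}{90}\cdot\frac{8}{3\sqrt3}<1.557. \tag{12}$$

Our $c_w$ is normalized as in Ref. [3]. The value $c_w\approx1.4$ fitted there is therefore about 10% too small.

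**Strong coupling.** For every $\delta>0$ there is a $\lambda_\delta$ such that, for all $\lambda\ge\lambda_\delta$ and all $n$,

$$\sigma_\lambda^\perp|n_x|+\frac{\kappa-\delta}{\pi}\lambda^{1/4}|n_y|\ \le\ \sigma_\lambda(n)\ \le\ \Big(\frac83+\delta\Big)|n_x|+\frac{\kappa+\delta}{\pi}\lambda^{1/4}|n_y|. \tag{13}$$

Moreover, $\sigma_\lambda^\perp\le8/3$ and $\sigma^\perp_\lambda\to8/3$ as $\lambda\to\infty$. The lower bound is an equality at $n_y=0$ and increases linearly with $|n_y|$. The tension thus has a true cusp at the perpendicular orientation for all sufficiently large finite $\lambda$.

**All couplings.** There is an absolute constant $C$ such that, for all $\lambda>0$ and all $n$,

$$C^{-1}\le\frac{\sigma_\lambda(n)}{\min(\lambda^{1/2},1)\,|n_x|+\min(\lambda^{1/2},\lambda^{1/4})\,|n_y|}\le C. \tag{14}$$

For small and large $\lambda$ this follows from Eqs. (11) and (13). The remaining bounded range is covered because $\sigma_\lambda(n)$ is nondecreasing in $\lambda$.

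In physical units, the two limits read

$$\Sigma(\theta)\simeq c_w\frac{\sqrt{\mu^3\varepsilon}}{g_3k^*}\sqrt{\cos^2\theta+\frac{\hbar^2k^{*2}}{8m\varepsilon}\sin^2\theta}\qquad(\mu\ll\varepsilon), \tag{15}$$

$$\Sigma(\theta)\simeq\frac{\mu}{g_3}\left[\frac83\beta k^{*3}|\cos\theta|+\frac{\kappa}{\pi}\frac{\hbar(\mu\beta)^{1/4}}{\sqrt{2m}}\,k^*|\sin\theta|\right]\qquad(\mu\gg\varepsilon). \tag{16}$$

The relative errors vanish uniformly in $\theta$. At $\theta=0$ we recover the forms given in Ref. [3].

In Eq. (15) the anisotropy is that of the effective mass, so the vortices carry no separate cost at leading order. In Eq. (16) they dominate. As the transition is approached at fixed $\mu$,

$$\Sigma(0)\propto(\Omega-\Omega_c)^{3/2},\qquad \Sigma(\theta)\propto(\Omega-\Omega_c)^{1/2}\quad(0<\theta\le\pi/2). \tag{17}$$

The exponent 3/2 of Ref. [3] applies only within an angular window of width proportional to $\Omega-\Omega_c$.

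## V. Conclusion

We have proved sharp limiting laws for the tension of walls of every orientation, together with its order of magnitude at every coupling. Near the transition, the terrace-and-step form proposed for helical magnets is asymptotically exact for the condensate, and the step energy is fixed by Eq. (8). No arrangement of vortices, however large or irregular, lowers it at leading order.

The ratio $\Sigma(\pi/2)/\Sigma(0)$ diverges at the transition, which strongly favors walls perpendicular to the lattice. A tilted wall must carry one net vortex per distance $\pi/k^*$ along the lattice, which could be sought by imaging or interference.

These results concern the mean-field energy. We have not evaluated $\kappa$ or $\lambda_\delta$, nor shown that the infima are attained. It would be interesting to learn whether a single vortex attains $\kappa$, and whether the cusp survives at every coupling.

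## Appendix A: Tension in the weak coupling limit

In the appendices, $C$ and $c$ denote positive absolute constants. Integrals for a wall extend over one period, that is, over the cylinder $\mathbb R^2/P\mathbb Z$. Some constructions are only piecewise smooth, with $v_{xx}$ and $v_y$ locally square integrable. Smoothing them changes the energy arbitrarily little.

### 1. Upper bound

Choose smooth envelopes, constant for large $|\xi|$, for which the first integral in Eq. (6) is at most $c_w+\delta$. Insert Eq. (5) into Eq. (1) and average over $\alpha$. The resulting density is

$$\lambda[4(A'^2+B'^2)+W]+\lambda^2(n_x/\nu)^4(A''^2+B''^2).$$

Some $\alpha$ does at least as well as the average. Hence $\sigma_\lambda(n)\le\nu\sqrt\lambda\,[c_w+\delta+O(\lambda)]$, uniformly in $n$.

### 2. Lower bound

For an arbitrary wall, put $f=v_{xx}+v$ and

$$A^0=\tfrac12(v-iv_x)e^{-ix},\qquad B^0=\tfrac12(v+iv_x)e^{ix}.$$

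Then $v=A^0e^{ix}+B^0e^{-ix}$, $A^0_x=-\frac i2fe^{-ix}$ and $B^0_x=\frac i2fe^{ix}$.

Let $\chi$ be a smooth even probability density supported in $[-1,1]$, and let $L=\lambda^{-1/4}\ge1$. Define $\mathbf A=(A,B)$ by convolving $(A^0,B^0)$ in $x$ with $L^{-1}\chi(x/L)$.

Write $q$ for the wavenumber along $x$ and $\chi_\pm=\hat\chi(L(q\mp1))$. Up to phases and shifts in $q$, the components of $2\mathbf A_x$ are obtained from $f$ by the multipliers $\chi_\pm$. Those of $\mathbf A_y$ are obtained from $v_y$ by the multipliers $\frac12(1\pm q)\chi_\pm$. Since $|\hat\chi|\le1$ and $\hat\chi$ decays rapidly, the squares of either pair sum to at most $1+C/L$. Plancherel's theorem gives

$$\int\big(4|\mathbf A_x|^2+|\mathbf A_y|^2\big)\le(1+C/L)\int\big(|f|^2+|v_y|^2\big). \tag{A1}$$

Next let $I(x,y)$ be the integral of $|f|$ over the horizontal segment $|x'-x|\le L+\pi$. For $x'\in[x,x+\pi]$,

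$$|v(x')-A(x)e^{ix'}-B(x)e^{-ix'}|\le I.$$

The mean of $V(A(x)e^{ix'}+B(x)e^{-ix'})$ over this interval is $W(|A|,|B|)$. Let $\bar V$ be the mean of $V(v)$ over the same interval, and let $\tilde W=\min(W,1)$. Then

$$\tilde W^{1/2}\le\bar V^{1/2}+CI. \tag{A2}$$

This is trivial if $I\ge1$ or $\bar V\ge1$. Otherwise $A$, $B$ and $v$ are bounded by an absolute constant, and it follows because $V^{1/2}$ is Lipschitz on bounded sets.

Since $\|I\|_2\le CL\|f\|_2$, Eqs. (A1) and (A2) imply

$$\int\big(4|\mathbf A_x|^2+|\mathbf A_y|^2+\lambda\tilde W\big)\le(1+C\lambda^{1/4})E_\lambda[v]. \tag{A3}$$

In the coordinates $(x/2,y)$ the gradient term is isotropic, the area element gains a factor 2, and the period has length $\nu|P|$. Each line normal to the wall joins $(|A|,|B|)=(0,1)$ to $(1,0)$. By the usual geodesic bound [10], it contributes at least

$$2\sqrt\lambda\int\tilde W^{1/2}dl\ge\sqrt\lambda\,c_w/2.$$

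The truncation of $W$ is harmless here. Projecting a curve onto the unit disk increases neither its length element nor $\tilde W$, and $\tilde W=W$ on the disk.

The left side of Eq. (A3) is therefore at least $c_w\nu\sqrt\lambda\,|P|$. This proves Eq. (11).

### 3. The constant

With $u_\pm=A\pm B$,

$$W=\tfrac16(1-u_-^2)^2+\tfrac1{48}(3u_+^2+u_-^2-4)^2,\qquad dl^2=\tfrac12(du_+^2+du_-^2).$$

Dropping the second term of each expression gives

$$c_w\ge\frac2{\sqrt3}\int_{-1}^1(1-u_-^2)\,du_-=\frac8{3\sqrt3}.$$

For the upper bound, follow the arc $3u_+^2+u_-^2=4$ with $u_+\ge1$. On it $|du_+/du_-|\le|u_-|/3$, so the integrand gains a factor of at most $1+u_-^2/18$. The weighted mean of $u_-^2$ is $1/5$, which proves Eq. (12).

## Appendix B: Vortex energy at the critical point

Let $\kappa'$ be the infimum (8) restricted to standard vortices. For $y\ge1$, the energy of $w_d$ on a horizontal line is $O(y^{-3/2})$. Hence $\kappa\le\kappa'<\infty$.

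We show that every unit of net winding costs essentially $\kappa'$, even within an arbitrarily large collection of vortices. Write $F_k[v;G]$ for the energy in a region $G$. Let $Z=\{|v|\le1/2\}$, and let $Z_R$ be its $R$-neighborhood in the maximum norm.

### 1. Local estimates

Define the line energy of a horizontal segment as $b=\int(|v_{xx}|^2+V)dx$, and that of a vertical segment as $a=\int(|v_y|^2+V)dy$. On a horizontal unit segment,

$$\sup\big(|v_x|^2+|1-|v|^2|\big)\le C(b^{1/2}+b). \tag{B1}$$

For $b\ge1$ this is the Sobolev inequality. For $b\le1$, the function $v$ is bounded, and we test the identity $(|v|^2)_{xx}=2|v_x|^2+2\operatorname{Re}\bar vv_{xx}$ against a bump function. Since $v_x$ varies by at most $b^{1/2}$, this gives $\sup|v_x|^2\le Cb^{1/2}$. Both $1-|v|^2$ and its second derivative are then $O(b^{1/2})$ in $L^1$, which gives the rest.

On a vertical unit segment with $a\le1$, the $H^1$ bound gives $\sup|1-|v|^2|\le Ca^{1/2}$.

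Next, *a unit square that meets $Z$ has $F_k\ge c$ for all $0\le k\le1$.* Indeed, $L^2$ bounds on $v$, $v_{xx}$ and $v_y$ give compactness in the uniform norm. This follows by extension and Fourier transformation, since $(1+q_x^4+q_y^2)^{-1}$ is integrable. Functions whose energy tends to zero must therefore have $|v|\to1$ uniformly.

By choosing a maximal separated subset, we obtain a *covering bound*. A part of $Z$ whose unit neighborhood lies in $G$ can be covered by $CF_k[v;G]$ unit squares.

To count windings we use a Jacobian, as in Ginzburg-Landau theory [11]. Take a smooth function $H$ with $H(\rho)=0$ near $\rho=0$ and $H(\rho)=1$ for $\rho\ge1/4$. Set

$$\mathbf j=H(|v|^2)\operatorname{Im}\frac{\nabla v}{v},\qquad \omega=\frac{\operatorname{curl}\mathbf j}{2\pi}=\frac{H'(|v|^2)}{\pi}\operatorname{Im}(\bar v_xv_y).$$

The vorticity $\omega$ is supported in $Z$. Each component of $\mathbf j$ is bounded by $C$ times the corresponding derivative of $v$.

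By Eq. (B1), a horizontal unit segment that meets $Z$ has $b\ge c$, and hence $|v_x|^2\le Cb$ on it. For any rectangle $G$ of width at least 1, it follows that

$$\int_G|\omega|\le CF_0[v;G]. \tag{B2}$$

In particular $\kappa>0$.

Finally, if $v=e^z$ with $|\operatorname{Re}z|\le1$, the density of $F_0$ is at most

$$C\big(|z_{xx}|^2+|z_x|^4+|z_y|^2+(\operatorname{Re}z)^2\big). \tag{B3}$$

### 2. Extending a rectangle to a standard vortex

Let $N\ge4$, $X=N^2$, $Y=N^3$ and $Q=[0,X]\times[0,Y]$. Constants $C_K$ depend only on a number $K\ge1$.

**Lemma 1.** Let $u$ be defined on $Q$, with $u_x=0$ on the vertical sides. Let $a$ and $b$ be the total line energies of the vertical and horizontal sides. Suppose that, for some $E\le KN$,

$$F_0[u;Q]\le(1+\eta)E,\qquad Xa+Yb\le\eta E.$$

If $\eta$ is small enough in terms of $K$, then $|u|>1/2$ on $\partial Q$, and its winding $d$ satisfies $\kappa'|d|\le(1+C_K\eta^{1/4})E$.

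*Proof.* Both $a$ and $b$ are at most $K\eta$, so $|u|$ is close to 1 on $\partial Q$. Assume $d\ne0$. We construct a standard vortex in three steps.

*Sides.* Write $u(0,y)=e^{r(y)+i\phi(y)}$. Let $\zeta$ be a smooth cutoff, equal to 1 near the origin and supported in $[-1,1]$. For $x<0$, set

$$u=\exp\big\{\zeta(x)r(y)+i\phi(0)+i\zeta(x/X)[\phi(y)-\phi(0)]\big\},$$

and proceed likewise for $x>X$.

The oscillation $\Theta$ of the phase on either side satisfies $\Theta^2\le CYa\le C\eta EN$. By Eq. (B1), $r^2\le Cb$ at the corners. By Eq. (B3), the added energy is at most

$$C\big[Xa+Yb+Y(\Theta^2+\Theta^4)/X^3\big]\le C_K\eta E.$$

The same bound holds for $Y$ times the added energy of the top and bottom lines. From now on $b$ denotes the energy of those two full lines, so $Yb\le C_K\eta E$. The function $u$ is constant for $x\le-X$ and for $x\ge2X$.

*Bottom.* Put $\gamma(x)=1/u(x,0)$ and $w=\gamma u$. On each horizontal line, integration by parts gives

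$$\int|u_x|^4dx\le9\sup|u|^2\int|u_{xx}|^2dx.$$

Thus $\int(|\gamma_x|^4+|\gamma_{xx}|^2)dx\le Cb$, while $|\gamma|=1+O(b^{1/2})$.

If the line at height $y$ has energy $e(y)$, then $\sup_x|u|^2\le C(1+e)$ by Eq. (B1). Therefore

$$\int|w_{xx}-\gamma u_{xx}|^2\le C\int_0^Y\big[b^{1/2}(e^{1/2}+e)+b(1+e)\big]dy\le C_K\eta^{1/2}E.$$

We also have $w_y=\gamma u_y$ and

$$1-|w|^2=|\gamma|^2\big[(1-|u|^2)-(1-|u(x,0)|^2)\big].$$

The triangle inequality in $L^2$ now bounds the energy of $w$ in the strip by $(1+C_K\eta^{1/4})E$. Since $w=1$ on the bottom line and for $x\notin[-X,2X]$, we may extend it by 1 to $y<0$.

*Top.* Write $w(x,Y)=e^{z(x)}$. With a suitable sign of $d$, we have $z=0$ for $x\le-X$ and $z=2\pi id$ for $x\ge2X$. As above, the integral of Eq. (B3) along this line is at most $Cb$.

Apply Stokes' theorem to $w$ on $[-X,x]\times[0,Y]$. With Eq. (B2), it gives

$$|\operatorname{Im}z(x)|\le C_KE+C\int_0^Y|w_y(x,y)|\,dy.$$

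In particular $|d|\le C_KE$. Put $z_*=2\pi id\,s(x/2X)$. Because $XE\le KY$,

$$\int|z-z_*|^2dx\le C_K(XE^2+YE)\le C_KYE.$$

Hölder's inequality gives $d^4\le CX^3b$. Hence $e^{z_*}$ has line energy at most $Cb$, and $d^2\le C_K\eta^{1/2}X$.

Interpolate linearly in $y$ from $z$ to $z_*$ over a height $Y\eta^{-1/2}$. By Eq. (B3), this costs at most

$$CYb\,\eta^{-1/2}+C\eta^{1/2}Y^{-1}\int|z-z_*|^2dx\le C_K\eta^{1/2}E.$$

At height $y'$ above this layer, use the phase $2\pi d\,s(x/\ell)$ with $\ell^2=4X^2+|d|y'$. It costs at most

$$Cd^4\int_0^\infty\ell^{-3}dy'\le C|d|^3/X\le C_K\eta^{1/2}E.$$

The result is a standard vortex of winding $\pm d$ with energy at most $(1+C_K\eta^{1/4})E$. ∎

### 3. Averaging over rectangles

**Lemma 2.** For every $\delta>0$ there is an $R$ with the following property. If $v$ is smooth on the plane or on a cylinder, and $Z$ is compact, then

$$F_0[v;Z_R]\ge(\kappa'-\delta)|D|,\qquad D=\int\omega. \tag{B4}$$

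*Proof.* On a cylinder, we may replace the period by a large multiple. We draw rectangles on the covering plane.

Choose $K$ large, then $\eta$ small, then an integer $L$ large. Starting from $R_1=2$, choose $N_l$ large in terms of $K,\eta,R_l$, and put $R_{l+1}=10N_l^3$. Set $R=R_{L+1}$ and $F=F_0[v;Z_R]$. By De Giorgi's layer argument, that is, by pigeonholing, some $l\le L$ satisfies

$$F_0[v;Z_{R_{l+1}}\setminus Z_{R_l}]\le F/L. \tag{B5}$$

Take $N=N_l$ and $t=N^{3/2}$.

Consider all translates $Q_p=p+Q$ that meet $Z$. Let $\langle\cdot\rangle$ denote integration over these $p$, in one period, with measure $dp/(XY)$. Let $E_p$ be the energy in $Q_p$. Let $\hat E_p$ be the energy in the concentric rectangle five times larger, which lies in $Z_{R_{l+1}}$.

Obtain $Q_p'$ from $Q_p$ by trimming a width $t/2$ from its left and right, and put $d_p=\int_{Q_p'}\omega$. Fubini's theorem and Eq. (B2) give

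$$\langle d_p\rangle=(1-t/X)D,\qquad\langle E_p\rangle\le F,\qquad\langle\hat E_p\rangle\le25F,\qquad|d_p|\le CE_p.$$

We discard three classes of rectangles in turn.

(i) *Those with $\hat E_p>KN$.* Let $\Gamma_p'=Xa+Yb$ be computed for $v$ on $\partial Q_p'$. Then $\langle\Gamma_p'\rangle\le4F$. Stokes' theorem, Eq. (B1) and Hölder's inequality give

$$|d_p|\le C\big[(Ya)^{1/2}+X^{3/4}b^{1/4}+X^{1/2}b^{1/2}\big]\le C\big[(N\Gamma_p')^{1/2}+N^{3/4}\Gamma_p'^{\,1/4}\big].$$

Insert $N<\hat E_p/K$ and apply Hölder's inequality in $p$. This class contributes at most $CK^{-1/2}F$ to $\langle|d_p|\rangle$.

(ii) *Those remaining for which $\partial Q_p'$ meets $Z_{R_l}$.* Fix a point $r$ in such a rectangle. Since $\hat E_p\le KN$, the covering bound applies to the part of $Z$ within distance $R_l$ of any translate containing $r$. That part is covered by $CKN$ unit squares.

The set of $p$ in this class with $r\in Q_p$ thus has measure at most $CKNR_l(X+Y)$. The class contributes at most $CKR_lF/N$ to $\langle E_p\rangle$.

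(iii) *Those remaining with a costly boundary.* Define $g$ on $[0,X]$ by $g(0)=t/2$ and $g'(x)=\min\{1,\,x/t,\,(X-x)/t\}$, and set

$$u_p(x,y)=v\big(p+(g(x),y)\big).$$

This function agrees with the translate of $v$ except in two collars of width $t$. Its $x$ derivative vanishes on the vertical sides, and its winding is $d_p$. Let $\Gamma_p$ be its energy in the collars plus its boundary quantity $Xa+Yb$.

The vertical sides and the middle parts of the horizontal sides sample $v$ outside $Z_{R_l}$. By Eq. (B5), they contribute at most $4F/L$ to $\langle\Gamma_p\rangle$.

In the collars, the energy density of $u_p$ is at most twice that of $v$ plus $2t^{-2}|v_x|^2$, evaluated at the image point. Let $G$ be the union of all the $Q_p$, widened horizontally by 1. The covering bound gives $|G|\le CXYF$. By Eq. (B1), the integral of $|v_x|^2$ over the union of the $Q_p$ is at most

$$C(|G|F)^{1/2}+CF\le C(XY)^{1/2}F.$$

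Averaging over $p$ at each fixed collar position, we find that the collars and their horizontal edges contribute at most

$$C(t/X)\big[1+t^{-2}(XY)^{1/2}\big]F\le CN^{-1/2}F.$$

We discard the rectangles with $\Gamma_p>\eta E_p$. They contribute at most $C\eta^{-1}(L^{-1}+N^{-1/2})F$ to $\langle E_p\rangle$.

Lemma 1, with $E=E_p$, applies to every surviving rectangle. Adding all contributions gives

$$\kappa'(1-N^{-1/2})|D|\le\Big[1+C_K\eta^{1/4}+CK^{-1/2}+\frac{CKR_l}{N}+\frac C\eta\big(L^{-1}+N^{-1/2}\big)\Big]F.$$

With the parameters chosen in the stated order, every error is arbitrarily small. ∎

A finite-energy function on the plane has compact $Z$ by the covering bound. Lemma 2 therefore gives $\kappa\ge\kappa'$, and so $\kappa=\kappa'$.

## Appendix C: Tension in the strong coupling limit

### 1. Perpendicular wall

For $v=e^{i\phi(x)}$ with $\tau=\phi_x$, the energy density is

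$$\tau'^2+(1-\tau^2)^2\ge2|\tau'(1-\tau^2)|,$$

with equality for $\tau=\tanh x$. Truncating the tails gives $\sigma_\lambda^\perp\le8/3$.

Conversely, take nearly optimal one-dimensional walls with $\lambda\to\infty$. Translate each so that $\operatorname{Im}(\bar vv_x)$, which changes sign, vanishes at the origin. The walls are bounded in $H^2$ on compact intervals. A subsequence converges locally in $C^1$ to some $e^{i\phi}$ with $\tau(0)=0$, and the energy is lower semicontinuous.

Finite energy forces $|\tau|$ to approach 1 along a sequence on each half-line. Each half-line thus costs at least $2\int_0^1(1-\tau^2)d\tau=4/3$. Hence $\sigma_\lambda^\perp\to8/3$.

### 2. Upper bound

Fix a standard vortex $w$ with $d>0$ and $F_0[w]\le(\kappa+\delta/2)d$, translated so that its far field is Eq. (9). Fix also a smooth profile $\tau$ from $-1$ to $1$, constant for large $|x|$, with energy at most $8/3+\delta$. Put

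$$S(x)=\int_{-\infty}^x\big[\tau(x'+\pi d/2)-\tau(x'-\pi d/2)\big]dx',$$

which runs from 0 to $2\pi d$.

For $y\le1/2$, define $T=w(\lambda^{1/4}x,\lambda^{1/2}y)$. For $y\ge1$, define $T=e^{iS(x)}$. In between, interpolate the phase smoothly.

The far field (9) is invariant under this rescaling. For large $\lambda$, therefore, $T$ is unimodular and independent of $\lambda$ outside $\Lambda=[-1,1]\times[-\frac12,\frac12]$, with bounded derivatives there. Also $T=1$ for $|x|\ge M$, for some fixed $M\ge1$. The product (10) is thus locally finite. For any $h\ge0$ it is a wall with period $P=2(\pi d,h)$.

We estimate its energy per step in three regions, uniformly in $h$.

*In a translate of $\Lambda$.* These translates are disjoint because $\pi d>2$. The remaining factors are unimodular with bounded derivatives, so they alter $v_{xx}+v$ and $v_y$ only by terms of size $O(|T|+|T_x|)$. Interpolation gives

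$$\int_\Lambda|T_x|^2\le C\big(\|T\|_2\|T_{xx}\|_2+\|T\|_2^2\big)=O(\lambda^{1/8}).$$

The energy here is at most $\lambda^{1/4}(F_0[w]+o(1))$.

*In the boxes $[-M,M]\times[-1,1]$ around the steps, outside all translates of $\Lambda$.* The energy is $O(1)$.

*Outside all boxes.* Each factor is locally 1 or $e^{iS}$, according as $y<lh$ or $y>lh$. For $Jh<y<(J+1)h$, the phase gradient telescopes:

$$-1+\sum_{l\le J}S'(x-l\pi d)=-\tau\big(x-(J+\tfrac12)\pi d\big).$$

This region costs at most $(8/3+\delta)h$. For $h=0$ it contains only plane waves.

For large $\lambda$, each step therefore costs at most $(\kappa+\delta)\lambda^{1/4}d+(8/3+\delta)h$. Since $h=|n_x||P|/2$ and $\pi d=|n_y||P|/2$, this proves the upper bound in Eq. (13). The case $n_y=0$ was treated in Sec. C1.

### 3. Lower bound

Take an arbitrary wall and use the coordinates of Eq. (7). Choose $R$ from Lemma 2 with $\delta/2$ in place of $\delta$. Put $U=Z_R$ and $\mathcal F=F_k[v;U]$.

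By the covering bound, $|U|\le CR^2\mathcal F$, and the projection of $U$ on the $y$ axis has length at most $CR\mathcal F$ per period. It follows that $\int_U|v|^2\le CR^2\mathcal F$. The triangle inequality and Lemma 2 then give

$$(1+CRk^2)^2\,\mathcal F\ge F_0[v;U]\ge(\kappa-\delta/2)|D|.$$

If $P_y\ne0$, every horizontal line is a one-dimensional wall and carries energy at least $k^3\sigma_\lambda^\perp$ in these units. Adding the lines that avoid $U$, and using $\sigma_\lambda^\perp\le8/3$, we obtain

$$F_k[v]\ge\mathcal F+k^3\sigma_\lambda^\perp\big(|P_y|-CR\mathcal F\big)\ge(\kappa-\delta)|D|+k^3\sigma_\lambda^\perp|P_y|$$

for all sufficiently small $k$. This also holds for $P_y=0$. The threshold on $k$ is independent of the wall, because $R$ depends only on $\delta$.

Returning to the original coordinates and using Eq. (4) gives the lower bound in Eq. (13).
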